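\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short Proofs of the Subsidy Bounds for\\ Envy-Free Orientations in Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the graph model of fair division, each item is an edge of a multigraph, matters only to the two agents at its ends, and must go to one of them. Li, Sun, Suzuki and Xing proved that if each of the $n$ agents has largest marginal value \$1, then envy can be eliminated in polynomial time with a total subsidy of $n-1$ for monotone valuations and $n/2$ for additive valuations. We give short, self-contained proofs of both theorems. For monotone valuations, an explicit payment formula replaces the analysis of cycles and paths in the envy graph. For additive valuations, we pay everyone a dollar and then recover money through rounds of cut-and-choose. Each round involves two agents and recovers one dollar, and the rounds continue until every agent has been involved.
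\end{abstract}

\section{Introduction}

An allocation is envy-free (EF) when every agent likes her own share at least as much as anyone else's. With indivisible items this can be impossible, as soon as two agents want the same single item. Money from an outside source repairs the problem, and the question becomes how much of it is needed when no item is worth more than \$1 at the margin.

Halpern and Shah \cite{HS19} began the study of this question. For $n$ agents with additive valuations, Brustle et al.\ \cite{BDNSV20} showed that the worst-case total is exactly $n-1$. For monotone valuations, the best bound known is $O(n\log n)$ \cite{DMS26}, and it is open whether a linear total suffices.

Li, Sun, Suzuki and Xing \cite{LSSX25} obtained linear bounds in the graph model of Christodoulou et al.\ \cite{CFKS23}. In this model the agents are vertices, the items are edges, and an agent cares only about the edges at her own vertex. An \emph{orientation} hands each edge to one of its endpoints. The two principal theorems of \cite{LSSX25} concern multigraphs: a total subsidy of $n-1$ yields an EF orientation for monotone valuations, and $n/2$ does so for additive valuations. The proofs are long, especially the second, and we know of no others. This paper proves both theorems from first principles, in about a page each.

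\subsection{Main results}

Table~\ref{tab:results} lists the statements we prove. The hypotheses and the polynomial running times are those of \cite{LSSX25}. Our contribution lies in the proofs, which invoke no outside result.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Valuations & Per agent & Total & Statement \\
\hline
Monotone & $1$ & $n-1$ & Theorem~\ref{thm:monotone} \\
Additive & $1$ & $\lfloor n/2\rfloor$ & Theorem~\ref{thm:additive} \\
\hline
\end{tabular}
\caption{Subsidies that suffice for an EF orientation of a multigraph}
\label{tab:results}
\end{table}

For monotone valuations, Li et al.\ \cite[Section 4]{LSSX25} assign each agent a threshold $b_i$ and use the thresholds to orient the edges. They then show that the orientation has no envy cycle, that its weighted envy graph has no positive cycle, and that every path in this graph has weight at most $1$. The payments come from the longest-path theorem of \cite{HS19}. We keep their thresholds and, in essence, their orientation rule. The new step is to pay agent $i$ whatever she lacks to reach utility $b_i+1$. Envy-freeness can then be checked one pair at a time, with no envy graph. This formula is an agent-dependent version of the top-up payment that \cite[Section 6]{LSSX25} uses for simple graphs.

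For additive valuations, Li et al.\ \cite[Section 5]{LSSX25} let each agent reserve an item worth $1$ to her. They build a directed graph from these choices and treat its components according to their cycle length. In the hard case they walk down a tree and sort the children of each vertex into six classes, and several pages of case analysis bound the payments. We borrow their plan of first allocating the edges parallel to such items and then the rest, but carry it out differently:
\begin{itemize}
\item Every agent starts with a dollar. An agent who has not yet been involved returns her dollar. In exchange, she and one neighbor divide their common edges and the neighbor's money.
\item Each such round recovers a dollar and involves two agents, so at least $n/2$ dollars are recovered by the time everyone has been involved.
\item The remaining edges are oriented by the monotone algorithm, and the two outcomes are merged without raising any payment.
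\end{itemize}

\subsection{Related works}

\paragraph{Graph Orientation}
Most work on the model of \cite{CFKS23} concerns envy-freeness up to any item, without money. Cutting the edges between two agents into two parts and letting one of them choose is a standard device there; see Afshinmehr et al.\ \cite{ADKMR24}, Bhaskar and Pandit \cite{BP24}, and Sgouritsa and Sotiriou \cite{SS25}. Besides the two theorems above, \cite{LSSX25} determines the complexity of minimizing the subsidy and gives a tight bound of $n-2$ for simple graphs. We do not revisit those results.

\paragraph{Fair Division with Subsidy}
One dollar per agent is known to suffice for valuations with binary marginals \cite{BKNS22} and for additive mixtures of goods and chores \cite{LMS26}. For general monotone valuations, the quadratic total of \cite{BDNSV20} was lowered in \cite{KMSTY24,DS26,DMS26}. None of these results yields an orientation. The closest precedent for our two-agent step (Lemma~\ref{lem:share}) is the protocol of Bei et al.\ \cite[Section 4.1]{BLLLL21} for mixed divisible and indivisible goods. There one agent splits the indivisible items nearly evenly and uses the divisible good to narrow the gap, and the other agent chooses.

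\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of $n\ge2$ agents and a set $E$ of $m$ items. Agent $i$ has a valuation $v_i:2^E\to\mathbb{R}_{\ge0}$, accessed by value queries, such that
\begin{equation}\label{eq:marginal}
0\le v_i(S\cup\{e\})-v_i(S)\le1\qquad\text{for all }S\subseteq E\text{ and }e\in E.
\end{equation}
We call such valuations \emph{monotone}. They are \emph{additive} if moreover $v_i(S)=\sum_{e\in S}v_i(\{e\})$ for all $S$. As in \cite{LSSX25}, each agent's largest marginal value is normalized to be exactly $1$. For additive valuations this says that every agent has an item worth $1$ to her. Section~\ref{sec:monotone} uses only \eqref{eq:marginal}. We write $z^+=\max\{z,0\}$.

\paragraph{Graph Orientation}
The items are the edges of a loopless multigraph $G=(N,E)$. For distinct agents $i$ and $j$, the \emph{class} $E_{i,j}=E_{j,i}$ is the possibly empty set of edges joining them. The set of edges at $i$ is $E_i$, and $v_i(S)=v_i(S\cap E_i)$ for all $S$.

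Let $F\subseteq E$ be a union of classes. An \emph{orientation} of $F$ is a partition $\bA=(A_1,\ldots,A_n)$ of $F$ with $A_i\subseteq E_i$ for all $i$. Since $E_i\cap E_j=E_{i,j}$, every orientation satisfies
\begin{equation}\label{eq:local}
v_i(A_j)=v_i(A_j\cap E_{i,j})\qquad\text{for all }i\ne j.
\end{equation}
An \emph{outcome} on $F$ is an orientation $\bA$ of $F$ together with payments $\bp\in\mathbb{R}_{\ge0}^n$. Its total subsidy is $\sum_i p_i$, and the \emph{utility} of agent $i$ is $v_i(A_i)+p_i$. The outcome is EF if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j$. We call it \emph{safe} if it is EF and
\[
p_i\le 1\le v_i(A_i)+p_i\qquad\text{for all }i\in N.
\]

\subsection{Algorithmic Components}

We need one subroutine, which is the algorithm of Lipton et al.\ \cite{LMMS04} run on two copies of the same agent.

\paragraph{Greedy Cut ($\Cut(i,S)$)}
Start with two empty parts. Add the items of $S$ one at a time, each to a part that agent $i$ currently values least. The result is a partition $(P,Q)$ of $S$ with
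\begin{equation}\label{eq:cut}
|v_i(P)-v_i(Q)|\le1.
\end{equation}
Indeed, if the two values lie in $[a,a+1]$ before a step, where $a$ is the smaller one, then by \eqref{eq:marginal} they still lie in $[a,a+1]$ after it.

\section{The Subsidy Bound for Monotone Valuations}\label{sec:monotone}

Algorithm~\ref{alg:monotone} cuts every class in two and gives one part to each endpoint. The threshold $b_i$ is a value that agent $i$ obtains however the parts are assigned. In each class, an agent bids the amount by which her better part exceeds her threshold, and the higher bidder chooses.

\begin{algorithm}[ht]
\caption{Orientation and Payments for Monotone Valuations}
\label{alg:monotone}
\begin{algorithmic}[1]
\STATE For every pair $i<j$, adjacent or not, let $(P_{i,j},Q_{i,j})=(P_{j,i},Q_{j,i})=\Cut(i,E_{i,j})$.
\STATE For every $i$, let $b_i=\max_{j\ne i}\min\{v_i(P_{i,j}),v_i(Q_{i,j})\}$.
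\STATE For every $i\ne j$, let the bid of $i$ in $E_{i,j}$ be $h_i^j=\max\{v_i(P_{i,j}),v_i(Q_{i,j})\}-b_i$.
\STATE In every class, the agent with the higher bid takes a part she values most, and the other agent gets the other part. Ties are broken arbitrarily.
\STATE Let $A_i$ be the union of the parts given to $i$, and let $p_i=(b_i+1-v_i(A_i))^+$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:monotone}
For any valuations satisfying \eqref{eq:marginal}, Algorithm~\ref{alg:monotone} returns a safe outcome on $E$.
\end{lemma}

\begin{proof}
Agent $i$ receives a part of the class that attains the maximum defining $b_i$, so $v_i(A_i)\ge b_i$ by monotonicity. Hence $p_i\le1$ and $v_i(A_i)+p_i\ge b_i+1\ge1$. It remains to show that
\[
v_i(A_j)+p_j\le b_i+1\qquad\text{for all }j\ne i.
\]
Let $Z$ be the part of $E_{i,j}$ given to $j$. By \eqref{eq:local}, $v_i(A_j)=v_i(Z)$. If $v_i(Z)\le b_i$, we are done, because $p_j\le1$.

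Suppose that $v_i(Z)>b_i$. The worse part of any class is worth at most $b_i$ to $i$, so she strictly prefers $Z$ to the part she received. Thus $j$ was the one who chose, and $Z$ is a best part for both agents. This gives
\[
v_i(Z)-b_i=h_i^j\le h_j^i=v_j(Z)-b_j.
\]
The agent who cut $E_{i,j}$ bids at most $1$, by \eqref{eq:cut} and because her worse part is worth at most her threshold. So the lower bid satisfies $h_i^j\le1$. Since $v_j(A_j)\ge v_j(Z)$, we get $p_j\le(1-h_j^i)^+\le1-h_i^j$. Therefore
\[
v_i(Z)+p_j\le(b_i+h_i^j)+(1-h_i^j)=b_i+1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:monotone}
Every multigraph instance with monotone valuations has an EF orientation with payments of at most $1$ per agent and at most $n-1$ in total. It can be found in polynomial time with value queries.
\end{theorem}

\begin{proof}
Take the outcome of Lemma~\ref{lem:monotone} and subtract the smallest payment from all payments. The outcome stays EF, all payments stay in $[0,1]$, and one of them becomes $0$. The algorithm makes $O(n^2+m)$ value queries and arithmetic operations.
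\end{proof}

\section{The Improved Bound for Additive Valuations}\label{sec:additive}

In this section all valuations are additive and every agent has an item worth $1$ to her. Some such normalization is necessary: if two agents both value a single edge at $1$ and the others value nothing, then a total of $n-1$ is needed. We first recall the lower bound of \cite{LSSX25}, stated here for both parities of $n$.

\begin{example}
Take a graph with $\lceil n/2\rceil$ edges and no isolated vertex, in which every edge is worth $1$ to both endpoints. In any orientation, at least $\lfloor n/2\rfloor$ agents receive no item. Each of them has a neighbor holding an item worth $1$ to her, and so must be paid at least $1$.
\end{example}

\begin{theorem}\label{thm:additive}
Every multigraph instance with additive valuations has an EF orientation with payments of at most $1$ per agent and at most $\lfloor n/2\rfloor$ in total. It can be found in polynomial time.
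\end{theorem}

The basic step divides a class $S$ and an amount of money $c$ between two agents. The money will be the current payment of agent $i$. In a safe outcome she then holds other items worth at least $1-c$, which explains the slack in (b) below.

\begin{lemma}\label{lem:share}
Let $S=E_{i,j}$ contain an item worth $1$ to $j$, and let $c\in[0,1]$. In polynomial time one can find a partition $(X,Y)$ of $S$ and amounts $x,y\ge0$ with $x+y=c$ such that
\begin{enumerate}[label=(\alph*)]
\item $v_i(X)+x\ge c$;
\item $(1-c)+v_i(X)+x\ge v_i(Y)+y$;
\item $v_j(Y)+y\ge v_j(X)+x$;
\item $v_j(Y)+y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The item worth $1$ to $j$ lies in $X$ or in $Y$, so (d) follows from (c).

If $v_i(S)\le1$, take $(X,x)=(\emptyset,c)$ and $(Y,y)=(S,0)$. Then (a), (b) and (c) read $c\ge c$, $1\ge v_i(S)$ and $v_j(S)\ge c$, all of which hold.

If $v_i(S)>1$, let $(P,Q)=\Cut(i,S)$ and $d=v_i(P)-v_i(Q)\in[-1,1]$. Split the money to form the two packages
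\[
\Bigl(P,\ \frac{c(1-d)}2\Bigr)\qquad\text{and}\qquad\Bigl(Q,\ \frac{c(1+d)}2\Bigr).
\]
Let $(Y,y)$ be a package that $j$ likes best and let $(X,x)$ be the other, so that (c) holds. For agent $i$, the values of the two packages, money included, differ by $|d-cd|\le1-c$. This gives (b). They also add up to $v_i(S)+c>1+c$. Hence each is at least $\frac12\bigl((1+c)-(1-c)\bigr)=c$, which gives (a).
\end{proof}

Algorithm~\ref{alg:additive} repeats this step in Phase 1, keeping the classes allocated so far in a set $F$. Call an agent $j$ \emph{untouched} if $E_j\cap F=\emptyset$. Phase 2 deals with all remaining classes at once.

\begin{algorithm}[ht]
\caption{Orientation and Payments for Additive Valuations}
\label{alg:additive}
\begin{algorithmic}[1]
\STATE Set $F\gets\emptyset$, and set $A_i\gets\emptyset$ and $p_i\gets1$ for all $i$.
\WHILE[Phase 1]{some agent $j$ is untouched}
\STATE Choose an edge worth $1$ to $j$, and let $i$ be its other endpoint.
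\STATE Obtain $(X,x)$ and $(Y,y)$ from Lemma~\ref{lem:share} with $S=E_{i,j}$ and $c=p_i$.
\STATE Set $A_i\gets A_i\cup X$, \ $A_j\gets Y$, \ $p_i\gets x$, \ $p_j\gets y$, \ $F\gets F\cup E_{i,j}$.
\ENDWHILE
\STATE Let $(\bB,\bq)$ be the output of Algorithm~\ref{alg:monotone} on $(N,E\setminus F)$. \COMMENT{Phase 2}
\STATE Return the bundles $C_i=A_i\cup B_i$ and the payments $r_i=(p_i+q_i-1)^+$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase1}
Throughout Phase 1, $(\bA,\bp)$ is a safe outcome on $F$. Each round lowers the total subsidy by exactly $1$.
\end{lemma}

\begin{proof}
The initial outcome is safe. Consider a round that starts from a safe outcome, and let $c$ be the payment of $i$ at its start. Agent $j$ is untouched, so $E_{i,j}$ is unallocated and $A_j=\emptyset$. Safety then forces $p_j=1$. The round replaces the payments $c$ and $1$ by $x$ and $y$, where $x+y=c$. So the total drops by $1$, and no payment rises. No utility falls either, by (a) for agent $i$ and by (d) for agent $j$. The bounds in the definition of safety are therefore preserved.

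By \eqref{eq:local}, the value of one agent for another's bundle can change only when these two agents are $i$ and $j$. As no payment rises and no utility falls, envy cannot arise in any other pair. Agent $j$ does not envy $i$, by (c). Agent $i$ does not envy $j$, by (b) and because safety makes her earlier bundle worth at least $1-c$ to her.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $F$ be a union of classes, and let $(\bA,\bp)$ and $(\bB,\bq)$ be safe outcomes on $F$ and on $E\setminus F$. Put $C_i=A_i\cup B_i$ and $r_i=(p_i+q_i-1)^+$. Then $(\bC,\br)$ is an EF outcome on $E$, and $r_i\le\min\{p_i,q_i\}$ for all $i$.
\end{lemma}

\begin{proof}
The bound on $r_i$ holds because $p_i,q_i\in[0,1]$. Agent $i$ has utility at least $1$ in both outcomes, so by additivity
\begin{align*}
v_i(C_i)+r_i&\ge\bigl(v_i(A_i)+p_i\bigr)+\bigl(v_i(B_i)+q_i\bigr)-1\\
&\ge\max\bigl\{v_i(A_i)+p_i,\ v_i(B_i)+q_i\bigr\}.
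\end{align*}
Fix $j\ne i$. The class $E_{i,j}$ lies in $F$ or in $E\setminus F$, and by symmetry we may assume that it lies in $F$. Then $v_i(C_j)=v_i(A_j)$ by \eqref{eq:local}, and
\[
v_i(C_j)+r_j\le v_i(A_j)+p_j\le v_i(A_i)+p_i\le v_i(C_i)+r_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
All $n$ agents are untouched at the start of Phase 1, and none is at the end. Each round lowers their number by one or two, so there are between $\lceil n/2\rceil$ and $n$ rounds. By Lemma~\ref{lem:phase1}, Phase 1 ends with a safe outcome on $F$ whose total subsidy is at most $n-\lceil n/2\rceil=\lfloor n/2\rfloor$. The valuations restricted to $E\setminus F$ satisfy \eqref{eq:marginal}, so $(\bB,\bq)$ is safe by Lemma~\ref{lem:monotone}. By Lemma~\ref{lem:merge}, the returned outcome is EF and $r_i\le p_i\le1$ for all $i$. Thus $\sum_i r_i\le\lfloor n/2\rfloor$.

The algorithm performs polynomially many arithmetic operations. If all item values are multiples of $1/D$, then after $t\le n$ rounds all payments are multiples of $(2D)^{-t}$, so the numbers involved have polynomial size.
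\end{proof}

\section{Conclusion}

Both multigraph bounds of \cite{LSSX25} follow from arguments about two agents at a time. The new proof also shows how little additivity the bound $\lfloor n/2\rfloor$ needs. Lemmas~\ref{lem:phase1} and~\ref{lem:merge} add values only across different classes, and Lemma~\ref{lem:share} needs only $v_i(P)+v_i(Q)\ge v_i(S)$ within a class. So Theorem~\ref{thm:additive} holds, with the same proof, for monotone valuations with $v_i(\emptyset)=0$ that are additive across classes and subadditive within each class, provided that every agent has an item worth $1$. For general monotone valuations, our argument does not close the gap between the upper bound $n-1$ and the lower bound $n-2$ of \cite{LSSX25}.

\end{document}
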